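# Virtual braids inside virtual string links: embedding, units, and the genus in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisneros de la Cruz showed that a virtual braid has a unique realization of minimal genus among braid diagrams on surfaces. We show that this realization remains minimal and unique among all string link diagrams, that it determines the braid, and that it can be found in polynomial time. In particular, the virtual braid group embeds in the monoid of virtual string links. We also show that its image is the group of units.

## 1. Introduction

Let $VB_n$ be the virtual braid group and $PV_n$ its pure subgroup. Let $vSL_n$ be the monoid of virtual string links, with any permutation of the endpoints allowed, and let $\iota:VB_n\to vSL_n$ be the natural map.

Diagrams are drawn on surfaces with two boundary circles, as in [C]. The genus $g(\beta)$ of a virtual braid is the least genus of a surface carrying a braid diagram of $\beta$. The genus $g_{SL}(L)$ of a virtual string link is the least genus of a surface carrying any diagram of $L$.

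### Previous results

- The main theorem of [C] says that the braid diagram of $\beta$ of genus $g(\beta)$ is unique up to homeomorphism and braid moves. It is the braid analogue of Kuperberg's theorem [Ku], and it gives no method for computing $g(\beta)$.
- Whether $\iota$ is injective is Question 2 of [C]. It is also asked in [ABMW].
- Chterental [Ch1] found a complete invariant of virtual braids, and used it to solve the word problem in polynomial time [Ch2]. Bar-Natan, Dancso and van der Veen [BDV] recast it as a reduced "over then under" (OU) diagram $R(\beta)$. They proved it invariant under those Reidemeister moves that stay among *acyclic* diagrams. A general equivalence of string links leaves that class.
- Manturov [Ma] for virtual knots, and Boden and Rushworth [BR] for virtual links, showed by parity projection that diagrams with fewest crossings have minimal genus.
- The units of the *classical* string link monoid are the classical braids; see [Kr].

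### New results

**Theorem A.** Let $n\ge1$ and $\beta\in VB_n$.

1. The map $\iota:VB_n\to vSL_n$ is injective.
2. We have $g(\beta)=g_{SL}(\iota\beta)$. Up to homeomorphism and isotopy, the minimal braid realization of $\beta$ is the only realization of the string link $\iota\beta$ on a surface of that genus.
3. Every braid diagram of $\beta$ becomes a braid diagram of $\beta$ of genus $g(\beta)$ when a suitable set of its crossings is made virtual. Such a set, and hence $g(\beta)$, can be computed in time polynomial in $n$ and the number of crossings.
4. If $L_1,L_2\in vSL_n$ and $L_1L_2\in\iota(VB_n)$, then $L_1,L_2\in\iota(VB_n)$. Hence $VB_n$ is the group of units of $vSL_n$.

By (3), a braid diagram with the fewest classical crossings has minimal genus. Parts (1) and (2) come from the following theorem, which also covers string links that are not braids.

**Theorem B.** Two reduced OU diagrams that are equivalent as virtual string links are equal. Every reduced OU diagram has minimal genus in its string link class.

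Thus $R(\beta)$ is a canonical diagram on the minimal surface of $\beta$, and it is determined by the minimal realization. This gives a normal form of the kind requested in Question 1 of [C], although $R(\beta)$ need not be a braid diagram.

The covering argument of Section 3 develops the parity projections of [Ma, BR], with arbitrary covers in place of double covers. It also reproves the uniqueness theorem of [C], which we do not assume. The external results we use are stated where they are needed.

## 2. Diagrams

### Gauss diagrams

A *Gauss diagram* consists of $n$ ordered oriented intervals, finitely many signed arrows, and a permutation labelling the terminal points. Each arrow points from the over-passage to the under-passage of a crossing. Gauss diagrams modulo the Reidemeister moves R1, R2, R3 form $vSL_n$ [GPV]. A *subdiagram* is obtained by deleting arrows, that is, by making crossings virtual.

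We use three special classes.

- A *braid diagram* has no arrow with both ends on one strand, and its arrows can be totally ordered compatibly with their order along each strand. Braid diagrams modulo the braid-like moves R2 and R3 form $VB_n$ [C, §2].
- A *cascade path* follows the strands in their direction and may drop from the over-strand to the under-strand at a crossing. A diagram is *acyclic* if it has no closed cascade path.
- A diagram is *OU* if on each strand all over-passages precede all under-passages. It is *reduced* if no R1 or R2 move lowers its number of crossings.

Braid diagrams and OU diagrams are acyclic. Subdiagrams of braid diagrams are braid diagrams, and subdiagrams of acyclic diagrams are acyclic.

We quote the following from [BDV, §§3–4].

**(G1)** An acyclic diagram $G$ is converted into a well-defined OU diagram by finitely many *glide moves*. Each glide move is a sequence of Reidemeister moves in a disc neighbourhood of an embedded subarc of a strand. It can therefore be performed on any surface carrying the diagram.

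**(G2)** Each class of OU diagrams under R1 and R2 moves contains a unique reduced diagram. We write $R(G)$ for the reduced form of the OU diagram in (G1). If $G$ is reduced and OU, then $R(G)=G$.

**(G3)** (Chterental [Ch1], with a second proof in [BDV, §4].) Two pure braid diagrams $G,G'$ represent the same element of $PV_n$ if and only if $R(G)=R(G')$.

### Diagrams on surfaces

Let $\Sigma$ be a connected oriented surface with boundary circles $C_0$ and $C_1$. Each circle has $n$ labelled points, cyclically ordered like the ends of the trivial braid on an annulus. We take $\Sigma$ compact except when it arises as a covering space. Its genus is half the rank of the intersection form on $H_1(\Sigma)$.

A *diagram* $D$ on $\Sigma$ consists of $n$ generically immersed arcs from the marked points of $C_0$ to those of $C_1$, with crossing information. Its Gauss diagram is $G(D)$, and adjectives such as "acyclic" refer to $G(D)$.

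Two diagrams on $\Sigma$ are *isotopic* if they differ by Reidemeister moves and isotopies of $\Sigma$ fixing the boundary. Equivalently, the corresponding tangles in $\Sigma\times I$, where $I=[0,1]$, are ambient isotopic relative to the boundary.

The union $|D|$ of the strands and $\partial\Sigma$ is a connected graph. Its regular neighbourhood $N(D)$ depends only on $G=G(D)$. Capping the boundary circles of $N(D)$ other than $C_0,C_1$ gives a surface $\Sigma(G)$, whose genus we denote by $g(G)$. If $G$ has $c$ arrows and $f$ caps are used, then $2g(G)=n+c-f$. The genera in the introduction are the minima of $g(G)$ over the relevant Gauss diagrams.

Call $D$ *cellular* if all components of $\Sigma\setminus|D|$ are discs. The following facts are standard; compare [CKS] and [C, §3].

**(F1)** We have $g(G(D))\le g(\Sigma)$. For compact $\Sigma$, equality holds exactly when $D$ is cellular. In that case $G(D)$ determines $(\Sigma,D)$ up to orientation-preserving homeomorphism.

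**(F2)** Suppose $G$ and $G'$ differ by one move and $G$ has at least as many arrows as $G'$. The monogon, bigon or triangle of the move is a face in $\Sigma(G)$, so the move can be performed there. In particular $g(G')\le g(G)$.

Fix an interval $J\subset C_0$ containing the marked points, use it as base point, and put $\pi=\pi_1(\Sigma,J)$. The diagram $D$ is the image of a map $\Theta\to\Sigma$, where the abstract graph $\Theta$ consists of $C_0$, $C_1$ and $n$ disjoint intervals joining them. Let $K\le\pi$ be the image of $\pi_1(\Theta)$. It is unchanged by isotopy of $D$.

For a crossing $c$, define $h_c\in\pi$ as follows. Travel along the under-strand from its initial point to the under-passage at $c$, and return from the over-passage backwards along the over-strand. The image of $\pi_1(|D|)$ in $\pi$ is generated by $K$ and the $h_c$. If $D$ is cellular, this image is all of $\pi$.

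## 3. Lifting diagrams to covers

Let $K\le H\le\pi$. The map $\Theta\to\Sigma$ has a unique based lift to the cover corresponding to $H$. Delete from this cover all boundary components except the resulting lifts of $C_0$ and $C_1$. Call the surface $\Sigma_H$ and the lifted diagram $D^H$.

**Lemma 3.1.** The Gauss diagram $G(D^H)$ is the subdiagram of $G(D)$ consisting of the crossings with $h_c\in H$. An isotopy from $D$ to $D'$ lifts to an isotopy from $D^H$ to $D'^H$.

*Proof.* The two passages through $c$ lift to the same point exactly when $h_c\in H$. An isotopy gives a homotopy of $\Theta\to\Sigma$ fixed on $C_0\cup C_1$, and this homotopy lifts. The disc supporting a Reidemeister move is evenly covered. If all arcs of the move lift to one sheet, the same move occurs upstairs. Otherwise the lift changes by an isotopy of the surface. ∎

For a diagram $D$ on a compact surface $\Sigma$, let $X(D)$ be the union of $N(D)$ and the disc components of its complement. This subsurface has genus $g(G(D))$. Its frontier circles are essential, so it is $\pi_1$-injective.

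Put $H=\pi_1X(D)$. This group contains $K$ and every $h_c$. The surface $\Sigma_H$ is a homeomorphic lift of $X(D)$ with half-open collars attached along the frontier. In particular $g(\Sigma_H)=g(G(D))$.

Let $\mathcal C$ be a class of Gauss diagrams closed under taking subdiagrams. A *$\mathcal C$-chain* is a sequence in $\mathcal C$ whose consecutive terms are equal or differ by one move.

**Proposition 3.2.** If two diagrams of genus at most $h$ are joined by a $\mathcal C$-chain, then they are joined by one whose terms all have genus at most $h$.

*Proof.* Suppose the largest genus in the chain is $k>h$. Consider a segment $G_0,\dots,G_m$, with $m\ge2$, whose interior terms have genus $k$ and whose ends have smaller genus. It suffices to replace every such segment by a chain of genus less than $k$.

By (F1) and (F2), the whole segment is realized by an isotopy from $D$ to $D'$ on a single surface $\Sigma$ of genus $k$. Put
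$$H=\pi_1X(D),\qquad H'=\pi_1X(D').$$
Then $\Sigma_H$ and $\Sigma_{H'}$ have genus less than $k$.

We claim that $\Sigma_{H\cap H'}$ does too. Let $Y$ be the component of the preimage of $X(D')$ in $\Sigma_H$ that contains the base point. Its fundamental group is $H\cap H'$. The inclusion $Y\subset\Sigma_H$ therefore lifts to an embedding $Y\to\Sigma_{H\cap H'}$ which is an isomorphism on $\pi_1$. This embedding identifies the intersection forms, so
$$g(\Sigma_{H\cap H'})=g(Y)\le g(\Sigma_H)<k.$$

Every crossing of $D$ has $h_c\in H$, and every crossing of $D'$ has $h_c\in H'$. Lemma 3.1 gives
$$
\begin{aligned}
G(D)=G(D^H)&\sim G(D'^H)=G(D'^{H\cap H'})\\
&\sim G(D^{H\cap H'})=G(D^{H'})\\
&\sim G(D'^{H'})=G(D').
\end{aligned}
$$
Here each $\sim$ is a lift of the isotopy or its reverse to one of the three covers. All terms of the new chain are subdiagrams of the $G_i$, so they lie in $\mathcal C$. By (F1) they have genus less than $k$. ∎

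**Corollary 3.3.** Fix an equivalence class for $\mathcal C$-chains.

(a) Any two members of minimal genus have cellular realizations on one surface that are isotopic through diagrams in $\mathcal C$.

(b) The cellular realization of a member of non-minimal genus is isotopic to a non-cellular diagram.

*Proof.* For (a), Proposition 3.2 gives a chain of constant genus, to which we apply (F1) and (F2). For (b), join the diagram to a minimal one by a chain whose genus never exceeds its initial value. Stop at the first drop in genus and apply (F1) and (F2) again. ∎

For the class of braid diagrams, (a) is the uniqueness theorem of [C]. From now on $\mathcal C$ is the class of all Gauss diagrams, and *minimal* means of least genus in the string link class.

**Lemma 3.4 (descent).** Let $D$ be the cellular realization on $\Sigma$ of a non-minimal Gauss diagram $G$. Then $D$ is isotopic on $\Sigma$ to a diagram whose Gauss diagram is a subdiagram of $G$ of smaller genus.

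*Proof.* By Corollary 3.3(b), $D$ is isotopic to a non-cellular diagram $E$. Put $H=\pi_1X(E)$. There is an embedding $e:\Sigma_H\to\Sigma$ which is the covering projection on the lift of $X(E)$ and sends the attached collars to thin collars outside $X(E)$.

By Lemma 3.1, $e(D^H)$ is isotopic to $e(E^H)=E$, and hence to $D$. Its Gauss diagram is a subdiagram of $G$ of genus at most $g(\Sigma_H)<g(\Sigma)$. ∎

## 4. Acyclic diagrams on a fixed surface

Let $D$ be a diagram on a compact surface $\Sigma$, and let $L\subset\Sigma\times I$ be its tangle. The top surface $\Sigma\times\{1\}$ gives a homomorphism $\pi\to\pi_1((\Sigma\times I)\setminus L)$.

Cut the strands into arcs at their under-passages. To each arc assign a meridian $\mu$, joined to the base point as follows. Travel in the top surface above the strand, starting at its initial point, and then descend vertically to the arc.

The Wirtinger presentation (compare [CSW]) describes the group of the complement as the free product of $\pi$ and the free group on these meridians, modulo one relation at each crossing $c$:
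$$\mu_{\rm out}=\nu^{-\varepsilon}\mu_{\rm in}\nu^{\varepsilon},\qquad \nu=h_c\,\mu_{\rm over}\,h_c^{-1}. \tag{1}$$
Here $\varepsilon$ is the sign of $c$.

Let $x_i$ and $y_i$ be the meridians of the first and last arcs of strand $i$. They are represented by loops in $\partial(\Sigma\times I)$. Up to homotopy in the punctured boundary, these loops depend only on the homotopy class of the strand in $\Sigma$. An isotopy of diagrams therefore induces an isomorphism of groups that respects the map from $\pi$ and all the $x_i$ and $y_i$.

Now suppose $D$ is acyclic. Relation (1) expresses each outgoing meridian in terms of two others, and a cycle of these dependencies would give a closed cascade path. So the relations successively eliminate all meridians except the $x_i$, and the group is
$$\Pi=\pi*\langle x_1,\dots,x_n\rangle,$$
where the second factor is free. Let $w_i(D)\in\Pi$ be the element $y_i$. By the preceding paragraph, **isotopic acyclic diagrams have the same elements $w_i$**, even if the isotopy passes through diagrams that are not acyclic.

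The $w_i$ lie in the normal closure of $x_1,\dots,x_n$. This subgroup is free on the letters
$$x_{j,h}=hx_jh^{-1}\qquad(1\le j\le n,\ h\in\pi).$$
Let $S(D)$ be the set of $h\in\pi$ such that some $x_{j,h}^{\pm1}$ occurs in the reduced word for some $w_i(D)$. It is an isotopy invariant of acyclic diagrams. Induction using (1) gives
$$S(D)\subset\langle h_c : c\text{ a crossing of }D\rangle. \tag{2}$$

Suppose next that $D$ is OU. Split strand $i$ at a point $p_i$ into an over part $o_i$ and an under part $u_i$. The $o_i$ are disjoint embedded arcs, and so are the $u_i$.

Let $u_i$ pass successively through the crossings $c_1,\dots,c_k$, where $c_r$ lies on $o_{j_r}$ and has sign $\varepsilon_r$. Then (1) gives
$$w_i(D)=\lambda_i^{-1}x_i\lambda_i,\qquad \lambda_i=\prod_{r=1}^k x_{j_r,h_{c_r}}^{\varepsilon_r}. \tag{3}$$

**Proposition 4.1.** If $D$ and $D'$ are isotopic acyclic diagrams on $\Sigma$, then $R(G(D))=R(G(D'))$.

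*Proof.* By (G1) we may assume that both are OU. Use isotopies of $\Sigma$ to shrink the over parts of both diagrams to the same short arcs $o_1,\dots,o_n$, lying in a disc neighbourhood $\Delta$ of $J$. Put $P=\{p_1,\dots,p_n\}$.

Cutting $\Sigma\setminus P$ along the $o_j$ and applying van Kampen's theorem gives $\pi_1(\Sigma\setminus P)\cong\Pi$. Explicitly, to read a loop, record $x_j^{\pm1}$ at each crossing with $o_j$. Between crossings, record the class of the intervening segment in $\pi_1(\Sigma,\Delta)=\pi$. Co-orient $o_j$ so that the exponent recorded along an under part is the sign of the crossing.

Choose a path $\tau_i$ that misses the $o_j$, runs from the base point to the terminal point of strand $i$, and is homotopic to that strand as a path starting in $\Delta$. The same $\tau_i$ serves for $D$ and $D'$.

Consider the loop that follows $\tau_i$, runs backwards along $u_i$, circles $p_i$ once, and returns the same way. With the appropriate direction around $p_i$, it reads $\lambda_i^{-1}x_i\lambda_i=w_i(D)$.

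Since $w_i(D)=w_i(D')$ and the centralizer of $x_i$ in $\Pi$ is $\langle x_i\rangle$, the elements $\lambda_i$ and $\lambda_i'$ differ by a power of $x_i$ on the left. Such a power only records winding around $p_i$. Hence $u_i$ and $u_i'$ are homotopic, with fixed endpoints, through arcs whose interiors avoid $P$.

Two systems of disjoint simple arcs with distinct endpoints that are homotopic arc by arc are ambient isotopic ([E]; [FM, §§1.2 and 2.3]). So an isotopy fixing $P\cup\partial\Sigma$ carries $(u_i)$ to $(u_i')$.

Make this motion generic with respect to the fixed arcs $o_j$. The diagram formed by the $o_j$ and the moving arcs stays OU. It changes by R2 at a tangency, and by R1 when the direction of $u_i$ at $p_i$ passes through that of $o_i$. Now apply (G2). ∎

## 5. Proofs of Theorem B and Theorem A(1), (2)

Let $G$ be acyclic, and apply Lemma 3.4 repeatedly. Each step produces an acyclic subdiagram, and preserves $R$ by Proposition 4.1. We obtain a subdiagram $G^*$ such that
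$$G^*\text{ is minimal},\qquad G^*=G\text{ in }vSL_n,\qquad R(G^*)=R(G). \tag{4}$$

*Proof of Theorem B.* Let $G_1,G_2$ be acyclic diagrams of the same virtual string link. By Corollary 3.3(a), $G_1^*$ and $G_2^*$ have isotopic realizations on one surface. Proposition 4.1 and (4) give
$$R(G_1)=R(G_2). \tag{5}$$
For reduced OU diagrams this says that $G_1=G_2$.

For the second assertion, perform the glide moves for $G^*$ on $\Sigma(G^*)$. The resulting OU diagram has genus at most $g(G^*)$. By (F2), reducing it does not increase the genus. So $R(G)=R(G^*)$ is minimal. ∎

*Proof of Theorem A(1).* Suppose $\iota\beta_1=\iota\beta_2$. The two braids have the same permutation. After multiplying both by a braid without classical crossings, we may assume that they are pure. Their diagrams are acyclic, so (5) and (G3) give $\beta_1=\beta_2$. ∎

*Proof of Theorem A(2).* Let $G$ be a braid diagram of $\beta$. Its subdiagram $G^*$ is a braid diagram, and it represents $\beta$ by (4) and part (1). Hence
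$$g(\beta)\le g(G^*)=g_{SL}(\iota\beta)\le g(\beta).$$
Uniqueness is Corollary 3.3(a). ∎

This also proves the existence statement in A(3). We now make it effective.

## 6. Proof of Theorem A(3)

**Lemma 6.1.** Every acyclic diagram $D$ on $\Sigma$ is isotopic to an OU diagram $E$ such that $h_c\in S(D)$ for every crossing $c$ of $E$.

*Proof.* By (G1), there are OU diagrams isotopic to $D$. Choose one, $E$, with the fewest crossings. Since $S(D)=S(E)$, it suffices to show that the words (3) for $E$ are reduced. There are two ways this could fail.

*Two consecutive letters of $\lambda_i$ cancel.* Then consecutive crossings $c,c'$ on $u_i$ lie on the same $o_j$, have opposite signs, and satisfy $h_c=h_{c'}$. Let $s\subset u_i$ and $t\subset o_j$ be the segments between them. The curve $s\cup t$ is simple and null-homotopic, so it bounds a disc $B$.

The other over parts, and the part of $o_j$ before $t$, are joined to $C_0$ without crossing $\partial B$. They therefore lie outside $B$. Since the signs are opposite, $s$ meets $o_j$ from the same side at both ends, so the part of $o_j$ after $t$ also lies outside $B$.

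Consequently every segment of an under part inside $B$ has both ends on $t$. An innermost such segment, or $s$ itself, cuts off an empty bigon. An R2 move then contradicts the choice of $E$.

*The word $\lambda_i$ begins with $x_i^{\pm1}$.* Then the first crossing $c$ on $u_i$ lies on $o_i$, and $h_c=1$. The segments of $u_i$ and $o_i$ between $p_i$ and $c$ bound a disc. As before, its interior misses the over parts. It either contains an empty bigon or is an empty monogon, which is again a contradiction. ∎

For acyclic $D$, let $V(D)\subset H_1(\Sigma;\mathbb F_2)$ be the span of the images of $K$ and $S(D)$. It is an isotopy invariant of acyclic diagrams.

**Proposition 6.2.** Let $D$ be the cellular realization on $\Sigma$ of an acyclic Gauss diagram $G$.

(a) $G$ is minimal if and only if $V(D)=H_1(\Sigma;\mathbb F_2)$.

(b) Let $\varphi$ be a nonzero linear functional on $H_1(\Sigma;\mathbb F_2)$ that vanishes on $V(D)$. Deleting the arrows with $\varphi(h_c)=1$ gives a proper subdiagram of $G$ representing the same virtual string link.

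*Proof.* Let $E$ be as in Lemma 6.1.

(a) If $G$ is minimal, then $E$ is cellular by (F1). Then $K$ and the elements $h_c$ of $E$ generate $\pi$, so $V(D)$ is the whole space.

If $G$ is not minimal, Lemma 3.4 gives an acyclic diagram $D'$ isotopic to $D$ with $g(N(D'))<g(\Sigma)$. By (2), the space $V(D)=V(D')$ lies in the image of $H_1(N(D');\mathbb F_2)$. The intersection form on that image has rank less than $2g(\Sigma)$, so it is a proper subspace.

(b) Let $H\le\pi$ be the kernel of the homomorphism defined by $\varphi$. It contains $K$ and $S(D)$, so $G(E^H)=G(E)$. By Lemma 3.1, $D^H$ is isotopic to $E^H$. Hence $G(D^H)$, which is the stated subdiagram, represents the same string link as $G$.

Since $D$ is cellular, $K$ and the elements $h_c$ of $D$ generate $\pi$. As $\varphi\ne0$, at least one arrow is deleted. ∎

**The algorithm.** Given a braid diagram $G$, construct its cellular realization $D$ and compute $V(D)$. If this is the whole space, stop. Otherwise choose $\varphi$, delete arrows as in (b), and repeat with the new Gauss diagram.

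If the input has $m$ arrows, there are at most $m$ deletion rounds. By Proposition 6.2 and Theorem A(1), the output is a braid diagram of the same braid, of minimal genus. It remains to compute $V(D)$ in polynomial time, although the words $w_i$ may be exponentially long.

A *straight-line program* defines a word by a sequence of assignments, each of which is a letter, the empty word, or the concatenation of two earlier words. We use the following result of Lohrey [Lo]; see also [Sch, §§3 and 7].

> Given a straight-line program for a word in a free group, one can compute in polynomial time a straight-line program for its free reduction.

The cell decomposition of $\Sigma(G)$ has $O(n+m)$ cells. Collapse its faces one at a time, starting from the boundary, and choose a maximal tree in the remaining graph. This gives a free basis of $\pi$.

Each collapse expresses one edge as a word in the remaining edges. So we obtain programs of polynomial size for generators of $K$ and for all the $h_c$, and we can compute their homology classes. Applying (1) crossing by crossing gives programs of polynomial size for the $w_i$ in the free group $\Pi$. Freely reduce them by the quoted result.

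A reduced word for $w_i$ has the form
$$g_0x_{j_1}^{\pm1}g_1\cdots x_{j_k}^{\pm1}g_k,\qquad g_r\in\pi.$$
Its contribution to $S(D)$ is the set of products $g_0\cdots g_{r-1}$ for $1\le r\le k$.

For a word $Z$, let $v(Z)\in H_1(\Sigma;\mathbb F_2)$ be its class, with each $x_j$ sent to zero. Let $U(Z)\subset\mathbb F_2\oplus H_1(\Sigma;\mathbb F_2)$ be the span of the vectors $(1,v(Z_0))$, where $Z_0$ ranges over the prefixes of $Z$ that are followed by a letter $x_j^{\pm1}$. Then
$$v(ZZ')=v(Z)+v(Z'),$$
$$U(ZZ')=U(Z)+\{(a,\;b+a\,v(Z)):(a,b)\in U(Z')\}.$$
These spaces have dimension $O(n+m)$, so Gaussian elimination computes them along the programs in polynomial time. Finally, $V(D)$ is spanned by the image of $K$ and the second coordinates of the spaces $U(w_i)$. ∎

## 7. Proof of Theorem A(4)

We use the following facts from Waldhausen [W, §3], for a compact connected orientable surface $F$ with nonempty boundary.

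**(W1)** Consider a system of disjoint properly embedded surfaces in $F\times I$. Suppose each is either a rectangle with two vertical sides in $\partial F\times I$ and its other sides in $F\times\partial I$, or an incompressible annulus joining $F\times0$ to $F\times1$. Then an isotopy fixed on $F\times0\cup\partial F\times I$ makes the system vertical.

**(W2)** A connected incompressible surface in $F\times I$ with boundary $\partial F\times\{1/2\}$ is isotopic to $F\times\{1/2\}$.

**(W3)** A homeomorphism of $F\times I$ that is the identity on $F\times0\cup\partial F\times I$ is isotopic, relative to the boundary, to a level-preserving homeomorphism.

Identify $VB_n$ with its image under $\iota$. After multiplying $L_2$ by a braid, we may assume $L_1L_2=1$. After inserting a permutation and its inverse between the factors, we may assume both are pure. We then label each strand by its index, and the product is concatenation of equally labelled strands.

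Among all $\beta\in PV_n$, all Gauss diagrams $G_1$ of $L_1\beta$, and all Gauss diagrams $G_2$ of $\beta^{-1}L_2$, make a choice that minimizes $g(G_1G_2)$. It suffices to prove that $G_1$ and $G_2$ represent braids. Let $D$ be the cellular realization of $G_1G_2$ on $\Sigma$, and let $L\subset\Sigma\times I$ be its tangle.

### Step 1. A wall between the factors

Cut the strands at the junction of $G_1$ and $G_2$, and let $\Gamma_1$ be the part of $|D|$ containing $C_0$. Let $\Sigma_1$ be a thin neighbourhood of $\Gamma_1$ together with all faces whose boundary lies in $\Gamma_1$. Let $\Sigma_2$ be the closure of its complement. Put
$$C=\Sigma_1\cap\Sigma_2,\qquad W=C\times I.$$

Every component of $C$ meets a strand. Each strand crosses $C$ exactly once, from $\Sigma_1$ to $\Sigma_2$. So each component of $C$ has nonzero algebraic intersection with the sum of the strands, and in particular is essential. We will also use the following observation.

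**(∗)** Let $E$ be a disc in $W$, and let $E'$ be a disc disjoint from $L$. Suppose that together they form a 2-cycle relative to $\Sigma\times\{k\}$, where $k=0$ or $1$. Then $E$ is disjoint from $L$.

Indeed, $H_2(\Sigma\times I,\Sigma\times\{k\})=0$, so the cycle has intersection number zero with $L$. But all points of $E\cap L$ have the same sign.

### Step 2. The surface $\Sigma$ is an annulus

Suppose $g(\Sigma)>0$. Since $G_1G_2$ represents the trivial string link, Corollary 3.3(b) shows that $D$ is isotopic to a diagram missing an essential simple closed curve. Hence there is an incompressible annulus $A$, disjoint from $L$ and from $\partial\Sigma\times I$, joining $\Sigma\times0$ to $\Sigma\times1$. Choose such an $A$, transverse to $W$, so that $A\cap W$ has the fewest components.

*Every component of $A\cap W$ is an arc from bottom to top.* A circle of $A\cap W$ is essential in $A$ if and only if it is essential in $W$, since $A$ and the components of $W$ are $\pi_1$-injective. An essential circle would make the core of $A$ homotopic to a component of $C$. This is impossible, because the projected core of $A$ has intersection number zero with the strands.

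Now consider a component that is an inessential circle, or an arc with both ends on the same $\Sigma\times\{k\}$. It cuts off discs $E_A\subset A$ and $E_W\subset W$. Choose it so that $E_W$ is innermost. By (∗), $E_W$ misses $L$.

The union $E_A\cup E_W$ is an embedded sphere, or a properly embedded disc with boundary in $\Sigma\times\{k\}$. Since $\Sigma\times I$ is irreducible and $\Sigma\times\{k\}$ is incompressible, it cuts off a ball disjoint from $\partial\Sigma\times I$.

The ball misses $L$, because every strand reaches $\partial\Sigma\times I$. It also misses $A\setminus E_A$, which is connected and contains an essential curve. Pushing $E_A$ across the ball and slightly past $E_W$ reduces the number of components of $A\cap W$. This contradiction proves the assertion.

*Straightening $A$.* An isotopy of $W$ makes the arcs $A\cap W$ vertical. Extend it over a collar of $W$, and then apply (W1) in $\Sigma_1\times I$ and $\Sigma_2\times I$. We obtain an ambient isotopy that preserves $W$, fixes $\partial\Sigma\times I$, and carries $A$ to $\gamma\times I$ for an essential curve $\gamma$.

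Let $L'$ be the image of $L$, perturbed to have a generic projection. Its diagram misses $\gamma$. The curve system $C$ splits its Gauss diagram as a product $G_1'G_2'$, so by (F1)
$$g(G_1'G_2')<g(\Sigma).$$

During the isotopy, the $n$ labelled points of $L\cap W$ move inside $W$. Their trace is a geometric braid over the surface $C\times[0,1]$. Its Gauss diagram, with strands labelled by their indices, defines an element $\alpha\in PV_n$.

Relative to its endpoints, $L'\cap(\Sigma_1\times I)$ is isotopic to $L\cap(\Sigma_1\times I)$ followed by this trace in a collar of $W$. Likewise, the second half of $L'$ is isotopic to the reversed trace followed by the second half of $L$. Thus $G_1'$ represents $L_1\beta\alpha$ and $G_2'$ represents $(\beta\alpha)^{-1}L_2$. This contradicts our minimizing choice.

### Step 3. Both factors are braids

Now $\Sigma$ is an annulus. Each component of $C$ is a core circle and so is crossed by every strand. Hence $C$ is connected, and $\Sigma_1,\Sigma_2$ are annuli.

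By Corollary 3.3(a), $D$ is isotopic on $\Sigma$ to a diagram without crossings. The exterior of $L$ is therefore a product $F\times[0,1]$, where $F$ is an annulus with $n$ holes and $F\times\{k\}\subset C_k\times I$ for $k=0,1$.

Let $W_0$ be the part of $W$ in this exterior. Its boundary consists of one core circle in each annulus of $\partial F\times[0,1]$. It is incompressible: the boundary of a compressing disc would bound a disc in $W$, and that disc would miss $L$ by (∗). By (W2), $W_0$ cuts the exterior into two products.

Fix $k\in\{1,2\}$. Writing $\Sigma_k=S^1\times[0,1]$ and $Q=S^1\times I$, identify $\Sigma_k\times I$ with $Q\times[0,1]$. Extend the product structure just found across the tubular neighbourhoods of the strands. This gives a homeomorphism $f$ of $Q\times[0,1]$ that preserves both ends and carries $n$ straight strands to $L\cap(\Sigma_k\times I)$.

Precompose $f$ with a product homeomorphism and adjust it in a collar of $\partial Q\times[0,1]$, so that it is the identity on $Q\times0\cup\partial Q\times[0,1]$. By (W3), $L\cap(\Sigma_k\times I)$ is then isotopic, relative to its endpoints, to a tangle that is monotone in the $[0,1]$ direction. A generic projection of this tangle to $\Sigma_k$ is a braid diagram. So $G_1$ and $G_2$ represent braids, and therefore $L_1$ and $L_2$ are braids. ∎
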